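\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\n}{\underline{n}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\tP}{\widetilde{\mathbf{P}}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\bnu}{\overline{\nu}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mm}{\mathtt{m}}

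\begin{document}

\title{\bf\Large Scaling Limits of Long Reflected L\'evy Excursions:\\ Classification and Domains of Attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A L\'evy process with negative drift is reflected at its running infimum, and an excursion is conditioned to live longer than $t$. We find all possible scaling limits as $t\to\infty$, for an arbitrary spatial normalization and with no regularity assumption on the L\'evy measure. A limit is either a Pareto or constant jump followed by a linear descent, or the normalized excursion of a spectrally positive stable process of index in $(1,2]$. For each Pareto limit and each stable limit we give a necessary and sufficient condition on the characteristics of the process. In particular, we determine exactly which L\'evy processes satisfy Iglehart's Brownian excursion conjecture. We also show that every heavy-tailed process with negative drift, however irregular its tail, exhibits the linear descent along some sequence of times.
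\end{abstract}

\section{Introduction and main results}

Let $X=\{X_t:t\ge0\}$ be a real L\'evy process whose mean is finite and negative, $\beta:=-\E[X_1]\in(0,\infty)$. Denote its Gaussian coefficient by $\sigma$ and its L\'evy measure by $\nu$, and put $\bnu(x):=\nu((x,\infty))$. The excursions of $X$ above its running infimum are governed by an It\^o measure $\n$. A generic excursion is written $\epsilon$, and it equals $0$ from its \emph{lifetime} $\zeta$ on. We write
\[
\n_t(dx):=\n(\epsilon_t\in dx,\,\zeta>t),\qquad a(t):=\n(\zeta>t),\qquad \Q_t:=\n(\,\cdot\mid\zeta>t)
\]
for the entrance law, its total mass and the law of a long excursion. This paper asks what $\epsilon$ can look like under $\Q_t$ when $t$ is large.

The question goes back to Iglehart \cite{Ig}. He conjectured that a random walk with negative mean and finite variance, conditioned to stay positive for $n$ steps and divided by $\sqrt n$, converges to a Brownian excursion. Kao \cite{Kao} proved this under a Cram\'er condition. Durrett \cite{Du} disproved it in general: if the right tail is regularly varying, the walk makes one jump of order $n$ and then descends linearly. Stable excursions arise for centered walks pinned at both ends \cite{CC,Duq}, and a jump of deterministic size arises in Galton--Watson trees with condensation \cite{Ko,KR}.

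For L\'evy processes, Cui, Wu and Xu \cite{CWX1} established the analogue of Durrett's theorem when $\bnu$ is regularly varying. Under local regular variation of $\nu$ they went on to prove in \cite{CWX2} that, uniformly in $x\ge0$,
\[
\n_t\big((x,x+\delta]\big)\sim\int_x^{x+\delta}V(z)\,\nu(\beta t+dz),\qquad t\to\infty,
\]
with $V$ the ascending renewal function. Wu and Xu \cite{WX} obtained the corresponding shapes under local conditioning. Local estimates for processes attracted to a stable law without centering are due to Doney and Rivero \cite{DR}.

Each of these works starts from a regularity assumption and derives a limit. They leave open whether other laws or other normalizations produce other shapes, for example several macroscopic jumps, or a mixture of a jump and a diffusive path. They also leave open whether the assumptions are necessary. The closest converse known to us concerns the lifetime alone: De Meyer and Teugels \cite{DT} showed that the M/G/1 busy period has a regularly varying tail if and only if the service time has one. Here we start from the existence of a limit, and deduce both its form and the regularity of the process.

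\subsection{Main results}

Apart from $\beta\in(0,\infty)$, the only standing assumption is that
\begin{center}
\bf $X$ is neither a compound Poisson process nor the negative of a subordinator.
\end{center}
Compound Poisson processes with a non-zero drift are allowed. We write $\RV^\infty_\kappa$ and $\RV^0_\kappa$ for the functions that vary regularly with index $\kappa$ at $\infty$ and at $0+$.

\begin{definition}
A c\`adl\`ag process $Z=\{Z_s:s>0\}$ that is not almost surely zero on $(0,1)$ is a \emph{scaling limit} of $X$ if, for some measurable function $c_t>0$, the finite-dimensional distributions of $\{\epsilon_{ts}/c_t:s>0\}$ under $\Q_t$ converge to those of $Z$ as $t\to\infty$.
\end{definition}

Two families of shapes appear. For $\alpha\in[1,\infty)$ let $\PP(H_\alpha>x)=x^{-\alpha}$, $x\ge1$, let $H_\infty=1$, and define the \emph{triangles}
\[
\T^\alpha_s:=(H_\alpha-s)^+,\qquad s>0,\quad \alpha\in[1,\infty].
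\]
For $\gamma\in(1,2]$ let $\ex^\gamma$ be the excursion of unit length of the stable process $Y$ with $\E[e^{-zY_1}]=e^{z^\gamma}$, extended by $0$ after time $1$. Thus $\ex^2/\sqrt2$ is the Brownian excursion. Our principal result is that there are no other shapes.

\begin{theorem}\label{Thm.Class}
Every scaling limit has the law of a constant multiple of $\T^\alpha$ for some $\alpha\in[1,\infty]$, or of $\ex^\gamma$ for some $\gamma\in(1,2]$. Each of these processes is a scaling limit of some $X$.
\end{theorem}

To say which shape occurs, let $\varphi(z):=\log\E[e^{zX_1}]\in(-\infty,\infty]$. This function has a unique minimizer $\theta$ on $[0,\infty)$, and $\theta=0$ exactly when $X_1$ has no exponential moment of positive order. If $\theta=0$, put $b_t:=\beta t$. If $\theta>0$, put
\[
\psi(z):=\varphi(\theta-z)-\varphi(\theta),\quad z\in[0,\theta],\qquad \Phi:=\psi^{-1},\qquad b_t:=1/\Phi(1/t).
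\]
The next theorem says that no irregularity of a heavy tail can destroy the linear descent at all large times.

\begin{theorem}\label{Thm.Seq}
Suppose that $\theta=0$, or that $\theta>0$ and $\psi\in\RV^0_1$. There are times $t_n\to\infty$ and a finite random variable $H\ge1$ such that the finite-dimensional distributions of $\{\epsilon_{t_ns}/b_{t_n}:s>0\}$ under $\Q_{t_n}$ converge to those of $\{(H-s)^+:s>0\}$. If $\theta>0$, then $H=1$.
\end{theorem}

The domains of attraction are described separately for heavy and light tails.

\begin{theorem}\label{Thm.Heavy}
Suppose that $\theta=0$.
\begin{enumerate}
\item[(1)] Every scaling limit is a multiple of $\T^\alpha$ for some $\alpha\in[1,\infty]$.
\item[(2)] For $\alpha\in[1,\infty)$, $\T^\alpha$ is a scaling limit if and only if $\bnu\in\RV^\infty_{-\alpha}$. In that case $c_t\sim\beta t$.
\item[(3)] If $\T^\infty$ is a scaling limit, then $\int_1^\infty w^p\,\nu(dw)<\infty$ for all $p$. Conversely, it is a scaling limit, with $c_t=\beta t$, if $\bnu(sx)/\bnu(x)\to0$ as $x\to\infty$ for every $s>1$ and the measure $w\one_{\{w>1\}}\nu(dw)$ is a multiple of a subexponential law.
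\end{enumerate}
\end{theorem}

The last condition holds for lognormal tails and for $\bnu(x)=\exp(-x^p)$ with any $p\in(0,1)$. For polynomial tails, the theorem shows that the regular variation assumed in \cite{CWX1} cannot be weakened.

\begin{corollary}\label{Cor.Poly}
If $\int_1^\infty w^p\,\nu(dw)=\infty$ for some $p$, then a scaling limit exists if and only if $\bnu$ is regularly varying at infinity.
\end{corollary}

\begin{theorem}\label{Thm.Light}
Suppose that $\theta>0$.
\begin{enumerate}
\item[(1)] If a scaling limit exists, then $\psi\in\RV^0_\gamma$ for some $\gamma\in[1,2]$. The limit is a multiple of $\T^\infty$ if $\gamma=1$ and of $\ex^\gamma$ if $\gamma>1$.
\item[(2)] For $\gamma\in(1,2]$, $\ex^\gamma$ is a scaling limit if and only if $\psi\in\RV^0_\gamma$. In that case $\epsilon_{t\cdot}/b_t$ under $\Q_t$ converges weakly to $\ex^\gamma$ in $D([0,\infty);\mathbb R)$.
\end{enumerate}
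\end{theorem}

By Karamata's Tauberian theorem, the condition in (2) means that $\E[X_1e^{\theta X_1}]=0$ and that the function $x\mapsto\sigma^2+\int_{-\infty}^xw^2e^{\theta w}\nu(dw)$ is in $\RV^\infty_{2-\gamma}$. This settles Iglehart's question for L\'evy processes.

\begin{corollary}\label{Cor.Ig}
A scaling limit with $c_t=\sqrt t$ exists if and only if $\E[X_1e^{zX_1}]=0$ and $\E[X_1^2e^{zX_1}]<\infty$ for some $z>0$. It is then a multiple of the Brownian excursion.
\end{corollary}

The list of limits is complete, but one domain of attraction is not. For the boundary shape $\T^\infty$, our necessary conditions and our sufficient condition do not coincide.

The direct halves of Theorems~\ref{Thm.Heavy}(2) and \ref{Thm.Light}(2) are known or follow by known methods, and we prove them for completeness. The difficulty in the converse direction is that $a(2t)/a(t)$ may tend to zero, so that the usual self-similarity argument gives no information. For Theorem~\ref{Thm.Seq} we bound the late jumps of an excursion by a convolution and apply the concave weights of Denisov, Foss and Korshunov \cite{DFK}. For Theorem~\ref{Thm.Light} we look at the relative order of the values of $\epsilon$ at three uniform times. After averaging over $t$, its law is asymptotically an explicit function of $\psi'\psi'''/(\psi'')^2$. A scaling limit therefore imposes a differential equation on $\psi$, which forces regular variation.

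\smallskip
{\it\textbf{Organization of this paper.}} Section~\ref{Sec.Pre} contains a path identity and some estimates that need no tail assumption. Theorem~\ref{Thm.Seq} is proved in Section~\ref{Sec.Seq}. Section~\ref{Sec.Heavy} treats heavy tails. Section~\ref{Sec.Light} treats light tails and completes the classification.

\section{Preliminaries}\label{Sec.Pre}

We write $\PP_y$ for the law of $X$ started at $y$ and $\tau$ for its first passage time below $0$. Under $\PP=\PP_0$, let $T_w$ be the first passage time below $-w$. Positive constants $c,C$ may change from line to line. Standard facts on L\'evy processes are taken from \cite{Be,Sa}.

\subsection{Fluctuation theory}

Under $\n$ the excursion is strongly Markov, with the transitions of $X$ killed at $\tau$. Let $\mathtt d\ge0$ be the drift of the inverse local time at the infimum. The measure $U(ds,dy):=\mathtt d\,\delta_{(0,0)}+ds\,\n_s(dy)$ has finite mass $\mm:=\mathtt d+\n(\zeta)$, because $X$ drifts to $-\infty$. Put $\epsilon_{0-}=0$. The compensation formula gives, for $f\ge0$,
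\begin{equation}\label{eq.comp}
\n\Big(\sum_{0\le s\le t,\ \Delta\epsilon_s>0}f(s,\Delta\epsilon_s);\,\zeta>t\Big)
=\int_{s\le t}U(ds,dy)\int_{(0,\infty)}f(s,w)\,\PP_{y+w}(\tau>t-s)\,\nu(dw).
\end{equation}
Let $J_x$ be the time of the first jump larger than $x>0$. The compensation formula also gives $\n(J_x<\zeta)=\mm_x\bnu(x)$, where $\mm_x:=\mathtt d+\n(\zeta\wedge J_x)$ is positive and increases to $\mm$ as $x\to\infty$. After a jump of size $w$ the excursion is at height at least $w$. Hence, for non-decreasing $F\ge0$,
\begin{equation}\label{eq.lower}
\n\big(F(\zeta)\big)\ge\mm_x\int_{(x,\infty)}\E[F(T_w)]\,\nu(dw).
\end{equation}
The strong Markov property at the first passage below $y$ shows that
\begin{equation}\label{eq.subadd}
\PP_{y+w}(\tau>r)\le\PP(T_w+T'_y>r),
\end{equation}
where $T_y'$ is a copy of $T_y$ independent of $T_w$.

For a c\`adl\`ag path $\omega$ of finite length $|\omega|$ with $\omega_{0-}=0$, let $\omega_*$ be its final value. Write $\oplus$ for concatenation and $\emptyset$ for the trivial path, and define
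\[
\mathcal P:=\int_0^\infty\PP(X|_{[0,t]}\in\cdot\,)\,dt,\qquad
\M:=\mathtt d\,\delta_\emptyset+\int_0^\infty\n(\epsilon|_{[0,t]}\in\cdot\,;\,\zeta>t)\,dt.
\]
As $X$ is not compound Poisson, $\omega_*$ has no atoms under $\mathcal P$, and $\mathcal P$-almost every path splits uniquely at its infimum as $\omega^-\oplus\omega^+$. A downward jump into the infimum belongs to $\omega^-$, and an upward jump out of it belongs to $\omega^+$. The path form of the Wiener--Hopf factorization (see \cite{GP} and \cite[Section~VI.2]{Be}) states that, for some $\sigma$-finite measure $\M^-$,
\begin{equation}\label{eq.WH}
(\omega^-,\omega^+)\text{ has law }\M^-\otimes\M\text{ under }\mathcal P.
\end{equation}
The \emph{Vervaat transform} $\V\omega:=\omega^+\oplus\omega^-$ is a cyclic rotation of the increments of $\omega$. The following is a path version of the Spitzer--Baxter recursion; compare \cite{AC,DR}.

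\begin{proposition}\label{Prop.V}
For every non-negative functional $F$,
\[
\int|\omega|F(\omega)\,\M(d\omega)=\iint F(\V\omega\oplus\omega')\one_{\{\omega_*>0\}}\,\mathcal P(d\omega)\,\M(d\omega').
\]
\end{proposition}

\begin{proof}
On the left write $|\omega|=\int_0^{|\omega|}dv$. Apply the Markov property at $v$, and then apply \eqref{eq.WH} to the increments after $v$. This gives the integral of $F(\omega^1\oplus\omega^2\oplus\omega^3)$ against $\M\otimes\M^-\otimes\M$ over the set $\{\omega^1\ne\emptyset,\ \omega^1_*+\omega^2_*\ge0\}$. By \eqref{eq.WH} again, $\omega:=\omega^2\oplus\omega^1$ has law $\mathcal P$, and $\V\omega=\omega^1\oplus\omega^2$. The domain of integration differs from $\{\omega_*>0\}$ by a null set.
\end{proof}

Put $\lambda:=-\varphi(\theta)\ge0$. Let $\tP$ be the Esscher transform of $\PP$, with density $e^{\theta X_t+\lambda t}$ up to time $t$, and let $\tb:=-\tE[X_1]$. If $\theta=0$, then $\tP=\PP$. If $\theta>0$, then $\psi(z)=\log\tE[e^{-zX_1}]$ and $\tb=\psi'(0+)\in[0,\infty)$. Define
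\begin{gather*}
g(x):=e^{-\theta x}\one_{\{x>0\}},\qquad u(t):=e^{\lambda t}\PP(X_t>0)=\tE[g(X_t)],\\
k(t):=e^{\lambda t}a(t),\qquad \mathsf k(dt):=\mathtt d\,\delta_0(dt)+k(t)\,dt,\qquad \ta(t):=e^{\lambda t}\n(e^{\theta\epsilon_t};\,\zeta>t).
\end{gather*}
Proposition~\ref{Prop.V} implies that
\begin{equation}\label{eq.rec}
t\,k(t)=\int_{[0,t)}u(t-r)\,\mathsf k(dr)\qquad\text{for a.e. }t>0.
\end{equation}
For $0<r<t$ and a functional $F\ge0$ of the path on $[r,t]$, the Markov property gives
\begin{equation}\label{eq.tilt}
k(t)\,\Q_t[F]=\int e^{\lambda r+\theta y}\,\n_r(dy)\;\tE_y\big[Fe^{-\theta X_{t-r}};\,\tau>t-r\big].
\end{equation}
In particular $\ta$ is non-increasing. It is also finite: the multiplicative functional $e^{(\lambda-1)|\omega|+\theta\omega_*}$ has $\mathcal P$-integral $1$, so \eqref{eq.WH} yields $\int_0^\infty e^{-t}\,\ta(t)\,dt<\infty$.

\subsection{Auxiliary lemmas}

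\begin{lemma}\label{Lem.k}
We have $k(t)\ge e^{-o(t)}$ as $t\to\infty$. If $\theta>0$, then $\int(1+t)^{1/4}\,\mathsf k(dt)<\infty$, and $\int_0^\infty tk(t)\,dt$ is finite if and only if $\tb>0$.
\end{lemma}

\begin{proof}
Let $p(t):=\PP(X_t>0)>0$. Since $p(n+s)\ge p(n)p(s)$, equation \eqref{eq.rec} at a point of $[n+1,n+2]$ gives $(n+2)a(n+1)\ge p(n)\,a(2)\int_0^1p(s)\,ds$. Cram\'er's theorem, which holds on $\mathbb R$ without moment assumptions, gives $p(n)=e^{-\lambda n-o(n)}$. This proves the first claim.

Taking Laplace transforms in \eqref{eq.rec} shows that $\mm^{-1}e^{-\lambda t}\mathsf k(dt)$ is infinitely divisible with L\'evy measure $t^{-1}p(t)\,dt$. If $\theta>0$, the Kolmogorov--Rogozin concentration inequality gives $u(t)\le Ct^{-1/2}$, so the second claim follows from \cite[Theorem~25.3]{Sa}. Finally, \eqref{eq.rec} gives $\int tk(t)\,dt=\|\mathsf k\|\int u(t)\,dt$, where $\|\mathsf k\|$ is the total mass. This is finite exactly when $X$ is transient under $\tP$, that is, when $\tb>0$.
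\end{proof}

Let $\Sigma^K I$ be the sum of the jumps of $\epsilon$ that exceed $K$ and occur in the time interval $I$.

\begin{lemma}\label{Lem.LLN}
Fix $K\ge1$, $\eta>0$ and $s\in(0,1)$. Each of the following holds with $\Q_t$-probability tending to one:
\begin{enumerate}
\item[(i)] $\epsilon_t-\epsilon_r\le\Sigma^K(r,t]-\tb(t-r)+\eta t$ for all $r\in[1,t]$;
\item[(ii)] $\epsilon_t-\epsilon_{st}\ge-\tb(1-s)t-\eta t$;
\item[(iii)] if $\theta>0$, then $\epsilon_t\le\eta t$;
\item[(iv)] if $\theta=0$, then $\epsilon_r\le\Sigma^K[0,r]-\beta r+\eta t$ for all $r\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq.tilt} with $r=1$ and Lemma~\ref{Lem.k}, every event $A$ determined by the increments on $[1,t]$ satisfies $\Q_t(A)\le e^{o(t)}\tP(A)$. Likewise $\Q_t(\epsilon_t>\eta t)\le e^{-\theta\eta t+o(t)}$, which proves (iii).

Let $X^K$ be $X$ without its jumps larger than $K$. Under $\tP$ it has mean at most $-\tb$ and all exponential moments of positive order. Doob's inequality therefore gives
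\begin{equation}\label{eq.Doob}
\tP\Big(\sup_{r\le t}\,(X^K_r+\tb r)>\eta t/2\Big)\le e^{-ct}.
\end{equation}
Time reversal now yields (i). For (iv), let $S:=1\wedge\inf\{r\ge0:\epsilon_r>1\}$. Then $\n(S<\zeta)<\infty$, and $\epsilon_r-\Sigma^K[0,r]\le1+K$ for $r\le S$. By the Markov property at $S$ and \eqref{eq.Doob}, (iv) fails with probability at most $Ce^{-ct}/a(t)\to0$.

If $\theta>0$, the failure of (ii) has exponentially small $\tP$-probability, because $\psi$ is finite near $0$. If $\theta=0$, its failure implies the event $D:=\{\epsilon_{st}>\beta(1-s)t+\eta t\}$. By the Markov property at $st$ and the law of large numbers, the failure has $\n$-measure $o(\n(D))$, while $a(t)\ge\n(D)/2$ for large $t$.
\end{proof}

\begin{lemma}\label{Lem.W}
Let $\theta>0$, $\tb=0$ and $W:=\int_0^\tau e^{-\theta X_r/2}dr$. Then $\tE_y[W^2]$ and $\tE_y[e^{-\theta X_\tau/2}]$ are bounded in $y>0$. Moreover, $\ta(t)\le e^\lambda\int_{t-1}^\infty k(r)\,dr$ for $t>1$.
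\end{lemma}

\begin{proof}
By \cite[Theorem~VI.20]{Be}, $\tE_y[W]$ is a constant times $\int_{[0,y]}V^-(dv)\int V^+(dw)\,e^{-\theta(y-v+w)/2}$, where $V^\pm$ are the ladder renewal measures under $\tP$. These give uniformly bounded mass to unit intervals, so $\tE_y[W]$ is bounded. The Markov property gives $\tE_y[W^2]\le2\sup_x\tE_x[W]^2$. Dynkin's formula and Fatou's lemma give $\tE_y[e^{-\theta X_\tau/2}]\le1+\psi(\theta/2)\tE_y[W]$.

Since $\tP_y(\tau<\infty)=1$, we have $e^{\theta y}=\E_y[e^{\lambda\tau+\theta X_\tau}]\le\E_y[e^{\lambda\tau}]$. Hence
\[
\ta(t)\le\n(e^{\lambda\zeta};\,\zeta>t)\le e^\lambda\,\n\Big(\int_{\zeta-1}^\zeta e^{\lambda r}dr;\,\zeta>t\Big)\le e^\lambda\int_{t-1}^\infty k(r)\,dr.\qedhere
\]
\end{proof}

The last lemma is a simple form of the P\'olya peak theorem; see \cite[Section~2.5]{BGT}.

\begin{lemma}\label{Lem.peak}
Let $f>0$ be non-increasing on $[1,\infty)$, with $t^{1/4}f(t)$ bounded and $t^3f(t)$ unbounded. There are $r_n\to\infty$ such that $f(sr_n)\le2\max(s^{-3},s^{-1/4})f(r_n)$ whenever $sr_n\ge1$.
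\end{lemma}

\begin{proof}
Let $w_n(t):=\min(t^3,nt^{1/4})$. The numbers $\sup_{t\ge1}f(t)w_n(t)$ are finite and tend to infinity. Choose $r_n$ at which $fw_n$ is at least half its supremum. Then $r_n\to\infty$, and the claim follows from $w_n(st)\ge\min(s^3,s^{1/4})w_n(t)$.
\end{proof}

\section{Proof of Theorem~\ref{Thm.Seq}}\label{Sec.Seq}

Call a sequence of times tending to infinity \emph{linear} if, under $\Q_t$ and along this sequence,
\begin{enumerate}
\item[(L1)] $(\epsilon_{st}-\epsilon_t)/b_t\to1-s$ in probability for every $s\in(0,1)$;
\item[(L2)] $\zeta/t$ is tight if $\theta=0$, and $\epsilon_t/b_t\to0$ in probability if $\theta>0$.
\end{enumerate}
After time $t$ the excursion evolves under $\Q_t$ as $X$ killed at $\tau$. If $\theta=0$, the strong law of large numbers shows that it descends with slope $-\beta$ on the scale $t$, and that
\begin{equation}\label{eq.same}
\zeta/t\quad\text{and}\quad1+\epsilon_t/(\beta t)\quad\text{have the same limit laws on }[1,\infty]\text{ along any sequence.}
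\end{equation}
If $\theta>0$, we use instead that $\sup_{r\ge t}\epsilon_r-\epsilon_t$ is stochastically smaller than $\sup_{r\ge0}X_r<\infty$. In both cases, a linear sequence has a subsequence along which $1+\epsilon_t/b_t$ converges in law to some $H$, and then $\epsilon_{t\cdot}/b_t$ converges to $(H-\cdot)^+$. Theorem~\ref{Thm.Seq} therefore follows from the next two propositions.

\begin{proposition}\label{Prop.fast}
If $\int_0^\infty tk(t)\,dt<\infty$, there is a linear sequence.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem.k} we have $\tb>0$, so $b_t\sim\tb t$.

\textbf{Step 1: late jumps.} For an integer $K\ge1$ put $B_K(t):=\n(\Sigma^K(K,t];\,\zeta>t)$ and
\[
m(dy):=y\,\n(\zeta\in dy),\qquad m_K:=\one_{(K,\infty)}\,m,\qquad \mu_K(dz):=\int_{(K,\infty)}w\,\PP(T_w\in dz)\,\nu(dw).
\]
Combine \eqref{eq.comp} and \eqref{eq.subadd} with the identity $\int\n_s(dy)\PP(s+T_y+z>t)=\n(\zeta>s,\,\zeta+z>t)$. Integration over $s>K$ gives
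\begin{equation}\label{eq.B}
B_K(t)\le\iint\one_{\{y+z>t\}}\,m_K(dy)\,\mu_K(dz).
\end{equation}
Let $f\ge0$ be non-decreasing. Wald's identity gives $w\le\beta\E[T_w]$, and Chebyshev's association inequality gives $\E[T_w]\,\E[f(T_w)]\le\E[T_wf(T_w)]$. So by \eqref{eq.lower},
\begin{equation}\label{eq.mu}
\mu_K(f)\le C\,m(f),\qquad\text{with $C$ independent of $K$ and $f$.}
\end{equation}

\textbf{Step 2: a critical weight.} This step follows the idea of \cite{DFK}. Let $E_0(y):=1+y$ if $\theta=0$, and $E_0(y):=e^{\lambda y}$ if $\theta>0$. The measure $E_0\,m$ is finite by assumption, and it has no exponential moment of positive order by Lemma~\ref{Lem.k}. Starting from $h_0=0$, we can therefore choose $N_j$ successively so that $h_j(y):=h_{j-1}(y)+4^{-j}(y\wedge N_j)$ satisfies
\[
m(E_0e^{h_j})=m(E_0e^{h_{j-1}})+2^{-j}.
\]
The limit $h$ of $h_j$ is concave and non-decreasing with $h(0)=0$. Hence $E:=E_0e^h$ satisfies $E(y+z)\le E(y)E(z)$, and $m(E)<\infty$. Since $e^{h_j}-e^{h_{j-1}}\le4^{-j}ye^h$, the integral $\int yE(y)\,m(dy)$ is at least $2^j$ for every $j$, so it is infinite.

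For $N\ge1$ let $F_N(y):=(y\wedge N)E(y)$. Then $m(F_N)$ is finite and tends to infinity with $N$, and
\[
F_N(y+z)\le F_N(y)E(z)+E(y)F_N(z).
\]
Together with \eqref{eq.B} and \eqref{eq.mu}, this gives
\[
\int_0^\infty B_K\,dF_N\le\delta_K\,m(F_N),\qquad \delta_K:=\mu_K(E)+C\,m_K(E).
\]
Here $\delta_K\to0$ as $K\to\infty$, by dominated convergence. We also have $\int_0^\infty m((t,\infty))\,dF_N(t)=m(F_N)$. In the other direction, $F_N(y/2)\le\varrho F_N(y)$ for some $\varrho<1$ independent of $y$ and $N$. Therefore
\[
\int_0^\infty ta(t)\,dF_N(t)=\n\Big(\int_0^\zeta t\,dF_N(t)\Big)\ge c_0\,m(F_N),\qquad c_0:=\frac{1-\varrho}{2}.
\]
The part of the last integral over a bounded interval stays bounded as $N\to\infty$. It follows that for each $K$ there are arbitrarily large $t$ with
\begin{equation}\label{eq.good}
B_K(t)/\delta_K+m((t,\infty))\le(3/c_0)\,ta(t).
\end{equation}

\textbf{Step 3: conclusion.} For each $K$ choose $t_K\ge K^2$ satisfying \eqref{eq.good}, so large that Lemma~\ref{Lem.LLN}(i) with $\eta=1/K$ holds with probability at least $1-1/K$. Along this sequence $\Q_t[\Sigma^K(K,t]]=o(t)$ and $\Q_t[\zeta]=O(t)$. Parts (i) and (ii) of Lemma~\ref{Lem.LLN} now give (L1). The bound on $\Q_t[\zeta]$ and part (iii) give (L2).
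\end{proof}

\begin{proposition}\label{Prop.slow}
If $\int_0^\infty tk(t)\,dt=\infty$ and the hypothesis of Theorem~\ref{Thm.Seq} holds, there is a linear sequence.
\end{proposition}

\begin{proof}
\textbf{Case $\theta=0$.} The Markov property at $st$ and the law of large numbers give
\begin{equation}\label{eq.dom}
\Q_t\big(|\epsilon_{st}-\epsilon_t-\beta(1-s)t|>\eta t\big)=o\big(a(st)/a(t)\big),\qquad s\in(0,1),\ \eta>0.
\end{equation}
Lemma~\ref{Lem.peak} applies to $f=a$, because $ta(t)\le\n(\zeta)$ and $\int ta(t)\,dt=\infty$. The resulting sequence satisfies (L2), and it satisfies (L1) by \eqref{eq.dom}.

\textbf{Case $\theta>0$.} Now $\tb=0$. Since $t\psi(z/b_t)\to z$, the process $X_{t\cdot}/b_t$ converges under $\tP$ to $s\mapsto-s$, locally uniformly in probability. By Lemma~\ref{Lem.k}, Lemma~\ref{Lem.peak} applies to $f(t):=\int_t^\infty k(v)\,dv$. Write $r=r_n$ and $L=256$, so that $\int_r^{Lr}k(t)\,dt\ge f(r)/2$. Fix $\delta,\eta\in(0,1)$. Lemma~\ref{Lem.W} gives $\ta(\delta r)=O(f(r))$. Consider the events
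\begin{align*}
A_t&:=\{\epsilon_t>\eta b_r\}\cup\Big\{\sup_{\delta r\le v\le t}|\epsilon_v-\epsilon_{\delta r}+(v-\delta r)b_r/r|>\eta b_r\Big\},\\
A&:=\Big\{\sup_{v\le Lr}|X_v-X_0+vb_r/r|>\eta b_r\Big\}.
\end{align*}
By \eqref{eq.tilt} at time $\delta r$, the Cauchy--Schwarz inequality and Lemma~\ref{Lem.W},
\[
\int_r^{Lr}k(t)\,\Q_t(A_t)\,dt\le\ta(\delta r)\,\sup_{y>0}\tE_y\big[W(\one_A+e^{-\theta\eta b_r/2})\big]=o\Big(\int_r^{Lr}k(t)\,dt\Big).
\]
Letting $\delta$ and $\eta$ tend to zero slowly with $n$, we find $t_n\in[r_n,Lr_n]$ with $\Q_{t_n}(A_{t_n})\to0$. Since $b\in\RV^\infty_1$, we have $t_nb_{r_n}/r_n\sim b_{t_n}$. Hence $(t_n)$ is linear.
\end{proof}

\section{Proofs of Theorem~\ref{Thm.Heavy} and Corollary~\ref{Cor.Poly}}\label{Sec.Heavy}

In this section $\theta=0$. From \eqref{eq.lower} and the law of large numbers, for every $\eta>0$,
\begin{equation}\label{eq.alow}
a(t)\ge(\mm-o(1))\,\bnu\big((1+\eta)\beta t\big).
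\end{equation}
We first extend the theorem of \cite{DT}. For its direct half see also \cite{CWX1,DS}.

\begin{proposition}\label{Prop.RV}
If one of the functions $a$ and $\bnu$ is regularly varying at infinity, then $a(t)\sim\mm\,\bnu(\beta t)$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$ and $K\ge1$, and put $x:=(1-\eta)\beta t$. By Lemma~\ref{Lem.LLN}(iv), $\Sigma^K[0,t]\ge\beta t/2$ with $\Q_t$-probability tending to one. Separate the excursions with a jump larger than $x$, and apply Markov's inequality to the others. By \eqref{eq.comp} and \eqref{eq.subadd},
\[
(1-o(1))\,a(t)\le\mm\,\bnu(x)+\frac2{\beta t}\int_{(K,x]}w\Big[\mm\,\PP\big(T_w>(1-\eta/2)t\big)+t\,a(\eta t/2)\Big]\nu(dw).
\]
The second term in the bracket contributes at most $(2/\beta)\,a(\eta t/2)\int_K^\infty w\,\nu(dw)$. For the first term, split the integral at $w=\delta t$. By \eqref{eq.lower}, the range $w\le\delta t$ contributes at most $C\delta\,a(\eta t/2)$. Since $T_x/t\to1-\eta$ in probability, the range $w>\delta t$ contributes $o(\bnu(\delta t))$. So for every $\varrho>0$, taking $K$ large and $\delta$ small, we obtain for large $t$
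\begin{equation}\label{eq.aup}
a(t)\le\mm\,\bnu\big((1-\eta)\beta t\big)+\varrho\,a(\eta t/2)+o\big(\bnu(\delta t)\big).
\end{equation}

If $a$ is regularly varying, then $\bnu(\delta t)=O(a(t))$ by \eqref{eq.alow}. If $\bnu$ is regularly varying, then \eqref{eq.aup} with $\varrho$ small shows that $f:=a/\bnu$ satisfies $f(t)\le C+\frac12f(\eta t/2)$ for large $t$, so $f$ is bounded at infinity. In either case the claim follows from \eqref{eq.alow} and \eqref{eq.aup} by letting $t\to\infty$, then $\varrho\to0$, and then $\eta\to0$.
\end{proof}

\noindent\textbf{\textit{Proof of Theorem~\ref{Thm.Heavy}.}} \textbf{Parts (1) and (2).} Let $Z$ be a scaling limit. Along the sequence of Theorem~\ref{Thm.Seq}, both $\epsilon_{t\cdot}/c_t$ and $\epsilon_{t\cdot}/b_t$ have finite non-zero limits. So $c_t/b_t$ stays in a compact subset of $(0,\infty)$ along it. After multiplying $c$ by a constant, $Z$ has the law of $(H-\cdot)^+$.

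If $H=1$ almost surely, then $Z=\T^\infty$. Otherwise there is $s>1$ with
\[
\liminf_{t\to\infty}a(st)/a(t)\ge\PP(Z_s>0)>0.
\]
Then the ratios in \eqref{eq.dom} are bounded, and (L1) holds as $t\to\infty$ without restriction. Comparing it with $(\epsilon_{t/2}-\epsilon_t)/c_t\to1/2$ gives $c_t\sim\beta t$. By \eqref{eq.same}, $\zeta/t$ converges in law to $H$. Thus $a(st)/a(t)\to\PP(H>s)$ for all but countably many $s>1$, and the limit is positive on an interval. By \cite[Theorem~1.4.1]{BGT}, $a\in\RV^\infty_{-\alpha}$ for some $\alpha$, and $\alpha\ge1$ because $a$ is integrable. Hence $Z$ has the law of $\T^\alpha$, and $\bnu\in\RV^\infty_{-\alpha}$ by Proposition~\ref{Prop.RV}.

Conversely, if $\bnu\in\RV^\infty_{-\alpha}$, then $a\in\RV^\infty_{-\alpha}$. So $\zeta/t$ converges in law to $H_\alpha$, and \eqref{eq.dom} gives (L1). Therefore $\epsilon_{t\cdot}/(\beta t)$ converges to $\T^\alpha$.

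\textbf{Part (3), necessity.} Let $\T^\infty$ be a scaling limit. Since $(\epsilon_{t/2}-\epsilon_t)/c_t\to1/2$, Lemma~\ref{Lem.LLN}(ii) gives $c_t=O(t)$. Then $\epsilon_t/t\to0$ in probability, and $a(2t)/a(t)\to0$ by \eqref{eq.same}. So $a$ decays faster than every power, and by \eqref{eq.alow} so does $\bnu$.

\textbf{Part (3), sufficiency.} Let $\rho_K(dw):=w\one_{\{w>K\}}\nu(dw)$, and let a bar denote the tail of a measure. Subexponentiality of $\rho_1$ implies $\lim_{K\to\infty}\limsup_{x\to\infty}\overline{\rho_K*\rho_K}(x)/\overline{\rho_1}(x)=0$. The numerator decreases in $K$, and $\overline{\rho_K}=\overline{\rho_1}$ on $[K,\infty)$. It follows that $\overline{\rho_K*\rho_K}\le\delta_K\,\overline{\rho_K}$ everywhere, for some numbers $\delta_K\to0$.

Put $\Sigma:=\Sigma^K[0,t]$. Let $\Delta^*$ be the largest term in this sum, and let $\Pi$ be the sum of the products of its unordered pairs of distinct terms. Moving a positive jump to time $0$ can only delay $\tau$, so Mecke's formula gives
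\[
\E_y\big[\Sigma^K(0,r];\,\tau>r\big]\le r\int\PP_{y+w}(\tau>r)\,\rho_K(dw).
\]
Apply the compensation formula to the earlier jump of each pair. Since $\PP_y(\tau>r)$ increases in $y$,
\[
\n(\Pi;\,\zeta>t)\le t\int_{s\le t}U(ds,dy)\int\PP_{y+w}(\tau>t-s)\,\rho_K*\rho_K(dw)\le\delta_K\,t\,\n(\Sigma;\,\zeta>t)<\infty.
\]
Rapid variation of $\bnu$ gives $\int_{(x,\infty)}w\,\nu(dw)\sim x\bnu(x)$. With \eqref{eq.comp} and \eqref{eq.alow}, it yields
\begin{equation}\label{eq.max}
\Q_t\big[\Delta^*;\,\Delta^*>(1+\eta)\beta t\big]=o(t)\qquad\text{for every }\eta>0.
\end{equation}
From $\Sigma^2\le\Delta^*\Sigma+2\Pi$ we get $\Sigma\le t+\Delta^*+2\Pi/t$. Hence for large $K$ and $t$ we have $\Q_t[\Sigma]\le Ct$ and $\Q_t[\Pi]\le C\delta_Kt^2$, with $C$ independent of $K$.

Fix $s\in(0,1)$. By Lemma~\ref{Lem.LLN}(iv), $\Sigma^K[0,st]\ge\beta st/2$ with probability tending to one. On that event, both $\Sigma^K(st,t]$ and $\Sigma-\Delta^*$ are at most $4\Pi/(\beta st)$. After division by $t$ they therefore vanish in probability as $t\to\infty$ and then $K\to\infty$. Parts (i) and (ii) of Lemma~\ref{Lem.LLN} now give (L1). Part (iv) with $r=t$ and \eqref{eq.max} give $\epsilon_t/t\to0$ in probability. So $\epsilon_{t\cdot}/(\beta t)$ converges to $\T^\infty$.\qed

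\medskip
\noindent\textbf{\textit{Proof of Corollary~\ref{Cor.Poly}.}} The hypothesis forces $\theta=0$, and it excludes $\T^\infty$ by Theorem~\ref{Thm.Heavy}(3). A regularly varying $\bnu$ has index at most $-1$, because the mean is finite. Parts (1) and (2) of the theorem give the result.\qed

\section{Proofs of Theorems~\ref{Thm.Light}, \ref{Thm.Class} and Corollary~\ref{Cor.Ig}}\label{Sec.Light}

The proofs rest on two lemmas, which are established in Sections~\ref{Sec.three} and \ref{Sec.direct}. For $\theta>0$ and $z\in(0,\theta)$ define
\[
\kappa(z):=\frac{z\psi''(z)}{\psi'(z)},\qquad R(z):=-\frac{\psi'(z)\psi'''(z)}{\psi''(z)^2}.
\]
Given a path $\omega$ and three times, with increasing rearrangement $s_1<s_2<s_3$, call
\[
\omega_{s_2}-\omega_{s_1},\qquad\omega_{s_3}-\omega_{s_2},\qquad\omega_{s_1}-\omega_{s_3}
\]
the \emph{cyclic differences}. Let $\pi(Z)$ be the probability that exactly two cyclic differences of $Z$ are positive, when the three times are independent, uniform on $(0,1)$ and independent of $Z$.

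\begin{lemma}\label{Lem.three}
Let $\theta>0$ and $\tb=0$. All limit points of $\kappa$ at $0+$ lie in $[0,1]$. If $Z$ is a scaling limit, $z_n\to0$ and $\liminf_n\kappa(z_n)>0$, then $\pi(Z)>0$ and
\[
\lim_{n\to\infty}\frac{3}{6+2R(z_n)}=\pi(Z).
\]
\end{lemma}

\begin{lemma}\label{Lem.direct}
If $\theta>0$ and $\psi\in\RV^0_\gamma$ with $\gamma\in(1,2]$, then $\epsilon_{t\cdot}/b_t$ under $\Q_t$ converges weakly to $\ex^\gamma$ in $D([0,\infty);\mathbb R)$.
\end{lemma}

\noindent\textbf{\textit{Proof of Theorem~\ref{Thm.Light}.}} Let $Z$ be a scaling limit. If $\tb>0$, then $\psi\in\RV^0_1$. Suppose that $\tb=0$. Differentiation gives
\begin{equation}\label{eq.ode}
z\kappa'(z)=\kappa(z)-\big(1+R(z)\big)\kappa(z)^2.
\end{equation}
Assume that $\kappa$ has no limit at $0+$. By Lemma~\ref{Lem.three} there is a number $R_0$ such that $R(z_n)\to R_0$ whenever $z_n\to0$ and $\kappa(z_n)$ stays away from zero. Choose a level $l>0$ strictly between the lower and upper limits of $\kappa$, with $(1+R_0)l\ne1$. By \eqref{eq.ode}, $\kappa'(z)$ has one and the same strict sign at all small $z$ with $\kappa(z)=l$. This is impossible, because $\kappa$ crosses $l$ infinitely often in both directions.

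So $\kappa(0+)=\gamma-1$ exists, with $\gamma\in[1,2]$. Then $\psi'\in\RV^0_{\gamma-1}$ and $\psi\in\RV^0_\gamma$. Comparing normalizations as in Section~\ref{Sec.Heavy} identifies $Z$, by Theorem~\ref{Thm.Seq} if $\gamma=1$ and by Lemma~\ref{Lem.direct} if $\gamma>1$. This proves (1).

For (2) it remains to see that different indices give different shapes. For $\gamma\in(1,2]$, the tempered stable process with $\varphi(z)=(1-z)^\gamma-1$ on $[0,1]$ has $\theta=1$ and $\psi(z)=z^\gamma$. Applied to it, the two lemmas give
\[
\pi(\ex^\gamma)=\frac{3(\gamma-1)}{4\gamma-2}.
\]
This is positive and strictly increasing in $\gamma$, whereas $\pi(\T^\alpha)=0$ for all $\alpha$.\qed

\medskip
\noindent\textbf{\textit{Proof of Theorem~\ref{Thm.Class}.}} The first claim combines Theorems~\ref{Thm.Heavy}(1) and \ref{Thm.Light}(1). All triangles occur by Theorem~\ref{Thm.Heavy}(2) and (3). All stable excursions occur by the preceding example.\qed

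\medskip
\noindent\textbf{\textit{Proof of Corollary~\ref{Cor.Ig}.}} Suppose that $c_t=\sqrt t$ gives a scaling limit. Under the hypothesis of Theorem~\ref{Thm.Seq} we would have $b\in\RV^\infty_1$ and $b_{t_n}=O(\sqrt{t_n})$, which is impossible. So Theorem~\ref{Thm.Light} applies with $\gamma>1$, and $b_t/\sqrt t$ has a finite positive limit. Equivalently, $\psi(z)/z^2$ has a finite positive limit at $0$. This means that $X_1$ is centered with finite variance under $\tP$. Conversely, a number $z$ as in the statement must equal $\theta$, and Lemma~\ref{Lem.direct} applies with $\gamma=2$ and $b_t\sim c\sqrt t$.\qed

\subsection{Proof of Lemma~\ref{Lem.three}}\label{Sec.three}

From now on $\theta>0$ and $\tb=0$. Under $\tP$ the process is recurrent and its negative jumps have exponential tails. The next two propositions express that it is spectrally positive on large scales.

\begin{proposition}\label{Prop.comp}
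Every sequence $z_n\to0$ has a subsequence along which $\psi(z_nz)/\psi(z_n)$ converges, locally uniformly on $\{\operatorname{Re}z\ge0\}$, to a function $\Psi(z)=\log\E[e^{-zY_1}]$. Here $Y$ is a L\'evy process without negative jumps, $\Psi(1)=1$ and $\Psi'(0+)\ge0$.
\end{proposition}

\begin{proof}
We have $\psi(z)=\sigma^2z^2/2+\int(e^{-zw}-1+zw)e^{\theta w}\nu(dw)$. Replacing the integrand by $z^2w^2/2$ for $w<0$ changes $\psi(z)$ by $O(|z|^3)$. This is negligible, because $\psi(z_n)\ge cz_n^2$. So
\[
\frac{\psi(z_nz)}{\psi(z_n)}=\int_{[0,\infty]}\frac{e^{-zw}-1+zw}{e^{-w}-1+w}\,\varpi_n(dw)+o(1)
\]
for some probability measures $\varpi_n$. The integrand is continuous on $[0,\infty]$, with values $z^2$ at $0$ and $z$ at $\infty$. Take a weakly convergent subsequence of $(\varpi_n)$. The limit is a L\'evy--Khintchine exponent of the stated kind.
\end{proof}

Let $G_q(x):=\int_0^\infty e^{-qt}\,\tE_x[g(X_t)]\,dt$, and let $\|G_q\|$ be its supremum over $\mathbb R$.

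\begin{proposition}\label{Prop.G}
There is a constant $C$ such that, for all small $q>0$ and all $L\ge0$,
\begin{equation}\label{eq.G1}
\sup_{x\in\mathbb R}\int_0^\infty e^{-qt}\,\tE_x[g(X_t);X_t>L]\,dt\le Ce^{-\theta L}G_q(0),\qquad\|G_{q/2}\|\le C\,G_q(0).
\end{equation}
Moreover, as $q\to0$ we have $G_q(0)\to\infty$ and
\begin{equation}\label{eq.G2}
\sup_{x\ge0}\Big|\frac{G_q(x)}{G_q(0)}-e^{-\Phi(q)x}\Big|\to0.
\end{equation}
\end{proposition}

\begin{proof}
Let $I_q:=\int_0^\infty e^{-qt}\tP(|X_t|\le1)\,dt$, which tends to infinity by recurrence. By the strong Markov property, the $q$-potential of every unit interval is at most $I_q$. So the supremum in \eqref{eq.G1} is at most $Ce^{-\theta L}I_q$. Also $G_q(2)\ge e^{-3\theta}I_q$.

The functions $e^{\theta x}G_q(x)$ are non-decreasing. By Helly's theorem, every sequence $q\to0$ has a subsequence along which $G_q/I_q$ converges pointwise to a bounded function $G$ with $G(2)>0$. Since $|G_q(x)-e^{-qt}\tE_x[G_q(X_t)]|\le t$, the limit satisfies $G(x)=\tE_x[G(X_t)]$ for all $x$ and $t$. The law of $X$ at an independent exponential time has no atoms, so the Choquet--Deny theorem shows that $G$ is constant almost everywhere. By monotonicity, $G$ is constant everywhere and the convergence is locally uniform. Consequently $I_q\le CG_q(0)$ for small $q$, and $G_q/G_q(0)\to1$ boundedly and locally uniformly. The resolvent equation gives $\|G_{q/2}\|\le2\|G_q\|$, and \eqref{eq.G1} follows.

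By Lemma~\ref{Lem.W}, $G_q(x)=O(1)+\tE_x[e^{-q\tau}G_q(X_\tau)]$, and the laws of $X_\tau$ under $\tP_x$, $x>0$, are tight. Hence $G_q(x)/G_q(0)=\tE_x[e^{-q\tau}]+o(1)$ uniformly in $x>0$. Optional stopping gives
\begin{equation}\label{eq.stop}
\tE_x\big[e^{-q\tau-\Phi(q)X_\tau}\big]=e^{-\Phi(q)x}.
\end{equation}
By Lemma~\ref{Lem.W} and Jensen's inequality, $\tE_x[e^{-\Phi(q)X_\tau}-1]\to0$ uniformly in $x>0$. This proves \eqref{eq.G2}.
\end{proof}

\noindent\textbf{\textit{Proof of Lemma~\ref{Lem.three}.}} We may pass to a subsequence as in Proposition~\ref{Prop.comp}. The functions there are analytic, so their derivatives at $1$ converge. Writing $\Psi_j:=\Psi^{(j)}(1)$, we get $\kappa(z_n)\to\Psi_2/\Psi_1$. This ratio lies in $[0,1]$, because $\Psi'$ is non-negative, non-decreasing and concave. From now on assume $\Psi_2>0$. Then $R(z_n)\to R_\Psi:=-\Psi_1\Psi_3/\Psi_2^2\in[0,\infty)$, and we must show that $\pi(Z)=3/(6+2R_\Psi)$. Put $q=q_n:=\psi(z_n)$, so that $\Phi(q)=z_n$.

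\textbf{Step 1: three independent increments.} Let $\xi_1,\xi_2,\xi_3$ be independent, each with the $\tP$-law of $X$ at an exponential time of rate $q$. Then $z_n\xi_i$ converges in law to $\chi$, the value of $Y$ at an exponential time of rate $1$. By the Wiener--Hopf factorization, $\chi$ is a non-negative variable minus an independent standard exponential variable. So it has a density, which is proportional to $e^y$ on $y<0$. Since $\E[e^{-z\chi}]=1/(1-\Psi(z))$ for $z\in[0,1)$, comparison of the poles at $z=1$ shows that this density is $e^y/\Psi_1$. Therefore
\[
\E[e^{-z\chi};\chi>0]=\frac1{1-\Psi(z)}-\frac1{\Psi_1(1-z)}.
\]
Expanding at $z=1$ gives
\begin{equation}\label{eq.A}
A_0:=\E[e^{-\chi};\chi>0]=\frac{\Psi_2}{2\Psi_1^2},\qquad A_1:=\E[\chi e^{-\chi};\chi>0]=\frac{\Psi_2^2}{4\Psi_1^3}-\frac{\Psi_3}{6\Psi_1^2}.
\end{equation}

Define a measure on $\mathbb R^3$, invariant under permutations of the coordinates, by
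\[
\Gamma_n(F):=\frac1{qG_q(0)}\,\tE\big[F(z_n\xi_1,z_n\xi_2,z_n\xi_3)\,g(\xi_1+\xi_2+\xi_3)\big].
\]
If $F$ does not depend on the third coordinate, then $\Gamma_n(F)=\tE[F\,G_q(\xi_1+\xi_2)/G_q(0)]$. By \eqref{eq.G1}, for every $\delta>0$,
\begin{equation}\label{eq.neg}
\limsup_{n\to\infty}\Gamma_n(|x_i|\le\delta)\le C\,\PP(|\chi|\le\delta),\qquad\Gamma_n(|x_1+x_2+x_3|>\delta)\to0.
\end{equation}
So, up to sets of vanishing measure, either one or two coordinates are positive. In the same sense, the sign pattern $(+,+,-)$ is the set $\{x_1>0,x_2>0\}$, and the pattern $(+,-,-)$ is the set $\{x_2<0<x_1+x_2\}$. On both sets \eqref{eq.G2} applies. With $\chi_1,\chi_2$ independent copies of $\chi$, their measures converge respectively to
\[
\E[e^{-\chi_1-\chi_2};\,\chi_1>0,\chi_2>0]=A_0^2\qquad\text{and}\qquad\E[e^{-\chi_1-\chi_2};\,-\chi_1<\chi_2<0]=A_1/\Psi_1.
\]
Hence the total mass of $\Gamma_n$ has a finite positive limit, and by \eqref{eq.A},
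\begin{equation}\label{eq.ratio}
\frac{\Gamma_n(\text{exactly two coordinates are positive})}{\Gamma_n(\mathbb R^3)}\to\frac{A_0^2}{A_0^2+A_1/\Psi_1}=\frac3{6+2R_\Psi}.
\end{equation}

\textbf{Step 2: averaging over the conditioning time.} Give the variables $(s,X|_{[0,s]},\omega,v)$, where $v\in[0,\infty)^3$, the measure
\[
\frac{q^2}{2\|\mathsf k\|G_q(0)}\;ds\;g(X_s)\,\tP(dX)\;e^{\lambda|\omega|}\M(d\omega)\;dv.
\]
Put $t:=s+|\omega|$ and $\epsilon:=\V X\oplus\omega$. Let $\Lambda_n$ and $\Lambda_n'$ have the densities
\[
t^{-1}e^{-qt}\one_{[0,t]^3}(v)\qquad\text{and}\qquad s^{-1}e^{-qs}\one_{[0,s]^3}(v)
\]
with respect to this measure. By Proposition~\ref{Prop.V}, under $\Lambda_n$ and given $t$, the path $\epsilon$ has law $\Q_t$ on $[0,t]$, and $v_1,v_2,v_3$ are independent uniform points of $[0,t]$. The integral in $v$ of the absolute difference of the two densities is
\[
(t^3-s^3)t^{-1}e^{-qt}+s^3\big(s^{-1}e^{-qs}-t^{-1}e^{-qt}\big)\le Cq^{-2}\big(1\wedge q|\omega|\big)e^{-qs/2}.
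\]
By \eqref{eq.G1} and the finiteness of $\mathsf k$, it follows that in total variation
\begin{equation}\label{eq.TV}
\|\Lambda_n-\Lambda'_n\|\le C\,\frac{G_{q/2}(0)}{G_q(0)}\int(1\wedge qr)\,\mathsf k(dr)\to0.
\end{equation}

Under $\Lambda_n'$, rotate the increments of $\V X$ so that they start at $v_1$, and call the resulting path $X'$. It is a uniform random rotation of $X$, so it has the same law as $X$. The other two points remain independent and uniform. The lengths of the three arcs between the points are thus uniform on the simplex of total length $s$, whose volume is $s^2/2$. Hence the increments of $X'$ over these arcs, multiplied by $z_n$, have law $\Gamma_n$.

These increments are the cyclic differences of $\epsilon$ at $v$, except that one of them is larger by $X_s$. Moreover $\epsilon_{v_1}\le X_s-\inf X'$. The strong Markov property, \eqref{eq.G1}, \eqref{eq.stop} and the concavity of $\Phi$ give
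\[
\Lambda'_n\big(z_n\inf X'<-L\big)\le C\,\frac{\|G_{q/2}\|}{G_q(0)}\,\tE\big[e^{-qT_{L/z_n}/2}\big]\le Ce^{-L\Phi(q/2)/\Phi(q)}\le Ce^{-L/2}.
\]
Normalize $\Lambda_n$ to a probability measure. By the last bound and \eqref{eq.neg}--\eqref{eq.TV}, it has the following properties:
\begin{enumerate}
\item[(a)] $z_n\epsilon_{v_1}$ is tight;
\item[(b)] $\lim_{\delta\to0}\limsup_n\Lambda_n(z_n|\epsilon_{v_1}-\epsilon_{v_2}|\le\delta)=0$;
\item[(c)] the probability that exactly two cyclic differences are positive tends to $3/(6+2R_\Psi)$.
\end{enumerate}
Also $t\to\infty$ in probability, because bounded values of $t$ carry mass $O(q^2)$.

\textbf{Step 3: comparison with $Z$.} Let $U_1,U_2,U_3$ be independent uniform variables on $(0,1)$, independent of $Z$. Since $t\to\infty$, the vector $(v_i/t,\epsilon_{v_i}/c_t)_{i\le3}$ converges in law under $\Lambda_n$ to $(U_i,Z_{U_i})_{i\le3}$. It remains to exclude ties in the limit.

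As $Z$ is c\`adl\`ag and not almost surely zero on $(0,1)$, there is $\eta>0$ such that $\Q_t(\epsilon_{tU_1}>\eta c_t)\ge\eta$ for all large $t$. Conditioning on $t$ gives
\[
\eta\,\Lambda_n(z_nc_t>L)\le\Lambda_n(z_n\epsilon_{v_1}>\eta L)+o(1).
\]
So $z_nc_t$ is tight by (a). For all $L,\delta>0$,
\[
\PP(Z_{U_1}=Z_{U_2})\le\limsup_{n\to\infty}\Big[\Lambda_n(z_nc_t>L)+\Lambda_n\big(z_n|\epsilon_{v_1}-\epsilon_{v_2}|\le L\delta\big)\Big].
\]
By (b), the right side vanishes as $\delta\to0$ and then $L\to\infty$. The event in (c) is therefore a continuity set of the limit law, and $\pi(Z)=3/(6+2R_\Psi)>0$.\qed

\subsection{Proof of Lemma~\ref{Lem.direct}}\label{Sec.direct}

\textbf{Step 1: bridges.} We use the classical argument of \cite{Li}. Since $\gamma>1$ we have $\tb=0$. By Proposition~\ref{Prop.comp}, $X_{t\cdot}/b_t$ converges under $\tP$ to the stable process $Y$ with $\Psi(z)=z^\gamma$. Let $f_s$ be the density of $Y_s$. The local limit theorems of Gnedenko and Stone (see \cite[Section~8.4]{BGT}) give, uniformly in $x\in\mathbb R$,
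\[
b_t\,\tE_x[g(X_t)]=\ell_t(x)f_1(-x/b_t)+o(1).
\]
Non-integer times are handled by conditioning on $X_{t-\lfloor t\rfloor}$. Here $\ell_t(x)=1/\theta$, unless $X_t-d_0t$ takes values in a lattice $h\mathbb Z$ for some constant $d_0$. In that case, with $h$ maximal, $\ell_t(x)=h\sum_{j\in\mathbb Z}g(x+d_0t+jh)$. In both cases $\ell$ is bounded away from $0$ and $\infty$, and $\ell_{t-r}(X_r)=\ell_t(0)$ almost surely. In particular $c/b_t\le u(t)\le C/b_t$ for large $t$.

Fix $s\in(0,1)$. Up to time $st$, the density of $\PP(\,\cdot\mid X_t>0)$ with respect to $\tP$ is
\[
\frac{\tE_{X_{st}}[g(X_{(1-s)t})]}{u(t)}=\frac{f_{1-s}(-X_{st}/b_t)}{f_1(0)}+o(1),
\]
with a uniform error. So under $\PP(\,\cdot\mid X_t>0)$ the process $X_{t\cdot}/b_t$ converges on $[0,s]$ to the bridge of $Y$ from $0$ to $0$. Time reversal extends the convergence to $[0,1]$. The bridge attains its minimum at a unique time, at which it is continuous, so $\V$ is almost surely continuous at the bridge. Its image under $\V$ is $\ex^\gamma$, by \cite{Ve} for $\gamma=2$ and by \cite{Ch} for $\gamma<2$. Hence $(\V X)_{t\cdot}/b_t$ converges to $\ex^\gamma$ under $\PP(\,\cdot\mid X_t>0)$.

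\textbf{Step 2: excursions.} By Proposition~\ref{Prop.V}, for almost every $t$ the path $\epsilon|_{[0,t]}$ under $\Q_t$ can be realized as $\V X\oplus\omega$. Here $\omega$ has the law
\[
\frac{u(t-|\omega|)}{tk(t)}\,\one_{\{|\omega|<t\}}\,e^{\lambda|\omega|}\M(d\omega),
\]
and, given $\omega$, the process $X$ runs for time $s=t-|\omega|$ under $\PP(\,\cdot\mid X_s>0)$. By \eqref{eq.rec}, $tk(t)\ge c/b_t$. So on $\{|\omega|\le t/2\}$ the law of $\omega$ is dominated by a constant times the finite measure $e^{\lambda|\omega|}\M(d\omega)$. By \eqref{eq.rec} and dominated convergence, $rk(r)\to0$ as $r\to\infty$ outside a null set. Since $b\in\RV^\infty_{1/\gamma}$ and $\gamma>1$, the remaining mass is at most
\[
Cb_t\int_{t/2}^tu(t-r)k(r)\,dr=o\Big(\frac{b_t}t\int_0^tu(r)\,dr\Big)=o(1).
\]
Thus $|\omega|$ and $\sup\omega$ are tight, and $s/t\to1$ in probability. By Step 1, $X_s/b_t\to0$ in probability, and $\sup_{r\ge t}\epsilon_r-\epsilon_t$ is tight as noted in Section~\ref{Sec.Seq}. So $\sup_{r\ge s}\epsilon_r/b_t\to0$ in probability, and Step 1 gives the claim as $t\to\infty$ outside a null set. Finally, $\Q_{t'}\to\Q_t$ in total variation as $t'\downarrow t$, so the claim holds along all $t$.\qed

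\end{document}
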